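# The Hopf-equivariant Chern character: all degrees, all projective modules, and a sharp obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbarpour and Khalkhali paired the equivariant cyclic cohomology of an $H$-module algebra with the $K_0$-group of invariant idempotents. They left open how to treat general equivariant projective modules. We construct a Chern character on all Quillen $K$-groups of all such modules, with arbitrary stable anti-Yetter–Drinfeld coefficients. We prove that it accounts for every natural characteristic class of these modules. We also determine exactly when the original trace-valued pairing extends: in degree $2n$ it does so if and only if $S^n:HC^0(H)\to HC^{2n}(H)$ is injective. Otherwise it is not even additive on exact sequences. This failure occurs for $U_q(su_2)$.

## 1. Introduction

Let $k$ be a field of characteristic zero and $H$ a Hopf algebra over $k$ with bijective antipode $\gamma$. The letter $S$ denotes Connes' periodicity operator. Let $A$ be a unital left $H$-module algebra. An *equivariant module* is a right $A$-module with a left $H$-action satisfying $h(pa)=(h_{(1)}p)(h_{(2)}a)$.

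There are two equivariant $K$-theories.

* $K_m^H(A)$ is the Quillen $K$-theory of the equivariant direct summands of the modules $V\otimes A$, where $V$ is a finite-dimensional $H$-module. Only split exact sequences are used.
* $K_m(A;H)$ is the Quillen $K$-theory of all equivariant modules that are finitely generated projective over $A$. All exact sequences are used.

There is a natural map $K_m^H(A)\to K_m(A;H)$.

### Previous results

Let $R(H)=HC^0(H)$ be the space of traces on $H$. The main theorem of Akbarpour and Khalkhali [AK] is a pairing
$$K_0^H(A)\times HC_H^{2n}(A)\to R(H).$$
Neshveyev and Tuset [NT] constructed this pairing and also an odd one,
$$K_1^H(A)\times HC^{2n+1}_H(A)\to R(H).$$
They showed that the two categories of modules coincide when $H$ is semisimple. For general $H$, Akbarpour and Khalkhali say of equivariant projective modules that it is "not clear how to define a Chern character map in this setting" [AK, §5]. I know of no later result that settles this for their complex.

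Hajac, Khalkhali, Rangipour and Sommerhäuser [HKRS] extended the complex to stable anti-Yetter–Drinfeld (SAYD) coefficients $M$. Kaygun and Khalkhali [KK] introduced bivariant versions and studied $H$-categories and Morita invariance. Voigt [V] developed a different, periodic theory for quantum groups with a Haar functional. Shapiro [Sh, §2] anticipates, without proof, a Chern character of modules in a derived category of mixed coefficients. For $H=k$, the higher Chern character is classical, and Tabuada [Tab] characterized the character on $K_0$ by a universal property.

### New results

Fix an SAYD module $M$ and put $\bar M=M\otimes_Hk$. We write $HC_*^H(A;M)$ for the Hopf-cyclic homology of $A$, and $HC_*(H;M)$ for the Hopf-cyclic homology of $H$ in the sense of [KR, Tai, JS]. Both are defined in §2, and $HC_0(H;M)=\bar M$.

The setting of [AK] is the case $M=H^{\rm ad}$. There $HC^*_H(A)$ is the linear dual of $HC_*^H(A;M)$, and $HC_*(H;M)$ is the ordinary cyclic homology of the algebra $H$.

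"Natural" always refers to unital equivariant homomorphisms.

**Theorem A (construction).** For all $m,n,j\ge0$ there are natural maps
$$\operatorname{ch}^{\rm fin}_n:K_m^H(A)\otimes_{\mathbb Z}\bar M\to HC^H_{m+2n}(A;M),$$
$$\operatorname{ch}:K_m(A;H)\otimes_{\mathbb Z}HC_j(H;M)\to HC^H_{m+j}(A;M),$$
compatible with $S$, with the following properties.

1. For $M=H^{\rm ad}$ and $m=0,1$, the map $\operatorname{ch}^{\rm fin}_n$ gives the pairings of [AK] and [NT], up to the usual nonzero normalizing constants.
2. Let $x\in K_m^H(A)$ and $\xi\in HC_j(H;M)$. Then $\operatorname{ch}(x,\xi)=\operatorname{ch}^{\rm fin}_n(x,S^n\xi)$ if $j=2n$, and $\operatorname{ch}(x,\xi)=0$ if $j$ is odd.

A *characteristic class of degree $j$* assigns an element $c(A,P)\in HC_j^H(A;M)$ to each $A$ and each isomorphism class of equivariant finitely generated projective modules $P$. We require only that it be natural under extension of scalars and that $c(k,0)=0$.

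**Theorem B (classification).** Every characteristic class of degree $j$ has the form $c(A,P)=\operatorname{ch}([P],\xi)$ for a unique $\xi\in HC_j(H;M)$. In particular, it is automatically additive on exact sequences.

**Theorem C (obstruction).** Fix $\mu\in\bar M$, $n\ge1$ and $m\ge0$. The following are equivalent.

* (a) $\mu\in S^nHC_{2n}(H;M)$.
* (b) The map $\operatorname{ch}^{\rm fin}_n(-,\mu)$ on $K_m^H$ factors through a natural homomorphism $K_m(-;H)\to HC^H_{m+2n}(-;M)$.
* (c) For every $A$ and every equivariant exact sequence $0\to P_{2n}\to\dots\to P_0\to0$ of summands of modules $V\otimes A$ with $\dim V<\infty$,
$$\sum_i(-1)^i\operatorname{ch}^{\rm fin}_n([P_i],\mu)=0.$$

Moreover, (a) holds if $\operatorname{ch}^{\rm fin}_{3n-2}(-,\mu)$ is additive on all short exact sequences of such modules. Hence (a) holds for all $n$ if and only if $\operatorname{ch}^{\rm fin}_n(-,\mu)$ is additive on short exact sequences for all $n$.

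Taking $M=H^{\rm ad}$ and dualizing answers the question in [AK].

**Corollary D.** For every $H$ and all $m,j\geq 0$ there is a natural pairing
$$K_m(A;H)\times HC_H^{m+j}(A)\longrightarrow HC^j(H).$$
For $j=2n$, its restrictions to $K_0^H$ and $K_1^H$ are $S^n$ applied to the normalized pairings of [AK] and [NT]. Those $R(H)$-valued pairings themselves extend naturally to $K_0(A;H)$, respectively $K_1(A;H)$, if and only if $S^n:R(H)\to HC^{2n}(H)$ is injective.

For the "if" direction, choose a linear section of $S^n:HC_{2n}(H)\to HC_0(H)$ and apply Theorem A(2). In §6 we evaluate the criterion for group algebras, finite-dimensional Hopf algebras and $U_q(su_2)$.

Our tools are the trace-functor viewpoint of Kaledin [Kal], McCarthy's cyclic homology of exact categories [Mc], and Goodwillie's observation that $S$ vanishes in positive weight [Go]. The character in Theorem A is analogous to Kassel's bivariant character [Kas]. Tensoring with the regular module, as we do below, is in the spirit of Voigt's stabilization.

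## 2. Two cyclic modules and their comparison

We use the standard formalism of [L]. A *quasi-isomorphism* of cyclic modules or mixed complexes is a map inducing an isomorphism on Hochschild homology, hence on $HC$ and $HC^-$. A *precyclic* module has faces and cyclic operators but possibly no degeneracies. The cyclic bicomplex makes $HC$ a functor on precyclic modules.

### 2.1. Coefficients

An SAYD module is a right $H$-module and left $H$-comodule $M$ such that
$$(\mu h)_{(-1)}\otimes(\mu h)_{(0)}=\gamma(h_{(3)})\mu_{(-1)}h_{(1)}\otimes\mu_{(0)}h_{(2)},\qquad \mu_{(0)}\mu_{(-1)}=\mu .$$
For a left $H$-module $V$, put $\langle V\rangle=M\otimes_HV$. Tensor products carry the diagonal action. As in [HKRS], the SAYD identities give natural maps
$$t_{V,W}:\langle V\otimes W\rangle\to\langle W\otimes V\rangle,\qquad \mu\otimes v\otimes w\mapsto\mu_{(0)}\otimes\gamma^{-1}(\mu_{(-1)})w\otimes v,$$
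which satisfy
$$t_{V,k}=t_{k,V}=\mathrm{id},\qquad t_{W\otimes U,V}\,t_{U\otimes V,W}=t_{U,V\otimes W}.\tag{1}$$

As a left module, $H$ always means the regular module. Since $\gamma$ is bijective, both $H\otimes V$ and $V\otimes H$ are free. So **a tensor product with one projective factor is projective**.

### 2.2. The modules $C$, $D$ and $L$

An *$H$-category* $\mathcal A$ is a category enriched in left $H$-modules. Write $\mathcal A_{xy}$ for the morphisms $y\to x$, and $\mathcal A^H$ for the $k$-linear category of invariant morphisms. An $H$-module algebra is an $H$-category with one object. Put
$$C_q(\mathcal A)=\bigoplus_{x_0,\dots,x_q}\langle\mathcal A_{x_0x_1}\otimes\mathcal A_{x_1x_2}\otimes\dots\otimes\mathcal A_{x_qx_0}\rangle .$$
The cyclic operator $t$ moves the last factor to the front. For $i<q$ the face $d_i$ composes adjacent factors, and $d_q=d_0t$. Degeneracies insert identities. By (1), this is a cyclic module.

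Next put $\mathcal A^\flat_{xy}=\mathcal A_{xy}\otimes H$, with the nonunital composition
$$(a\otimes h)(a'\otimes h')=\varepsilon(h)\,aa'\otimes h'.$$
The precyclic module $D(\mathcal A):=C(\mathcal A^\flat)$ is cyclic. Its degeneracies replace a factor $a\otimes h$ by $(a\otimes h_{(1)})\otimes(1\otimes h_{(2)})$. Applying $\varepsilon$ to each copy of $H$ gives a natural exact sequence of cyclic modules
$$0\to L(\mathcal A)\to D(\mathcal A)\xrightarrow{\ \pi\ }C(\mathcal A)\to0 .$$
Let $\partial:HC_j(C(\mathcal A))\to HC_{j-1}(L(\mathcal A))$ be its connecting map.

Call $\mathcal A$ *directed* if its objects can be ordered so that all nonzero morphisms go weakly in one direction. In that case $C$, $D$ and $L$ are the direct sums of their values on the endomorphism algebras.

Put $Z=D(k)$, so that $Z_q=M\otimes_HH^{\otimes(q+1)}$. By definition,
$$HC_*^H(A;M)=HC_*(C(A)),\qquad HC_*(H;M)=HC_*(Z).$$
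The Hochschild homology of $Z$ is $\operatorname{Tor}^H_*(M,k)$, and $C(k)$ is the constant cyclic module $\bar M$.

For $\mu\in\bar M$, let $\mu[n]\in HC_{2n}(C(k))$ be the unique class with $S^n\mu[n]=\mu$. The map $\pi:Z\to C(k)$ is the identity on $HC_0$ and commutes with $S$. Hence $\pi\xi=(S^n\xi)[n]$ for $\xi\in HC_{2n}(Z)$, and
$$\mu\in S^nHC_{2n}(H;M)\iff\partial(\mu[n])=0.\tag{2}$$

For a $k$-linear category $\mathcal E$, let $\mathcal E^\natural$ be its ordinary cyclic module. Write $\times$ for the degreewise tensor product of cyclic modules. An invariant morphism is an $H$-linear map out of $k$. So interleaving factors gives natural cyclic maps, compatible with $\pi$:
$$(\mathcal A^H)^\natural\times Z\to D(\mathcal A),\qquad(\mathcal A^H)^\natural\times C(k)\to C(\mathcal A).\tag{3}$$

### 2.3. The case of Akbarpour and Khalkhali

Let $H^{\rm ad}$ be $H$ with action $g\cdot h=\gamma(h_{(2)})gh_{(1)}$ and coaction $\Delta$. The dual of $C(A)$ is then exactly the cocyclic module of [AK, §3].

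We recall the known isomorphism $Z\cong H^\natural$. Writing $\Delta h=h'\otimes h''$, it is
$$g\otimes h_0\otimes\dots\otimes h_q\mapsto\gamma(h_q'')gh_0'\otimes\gamma(h_0'')h_1'\otimes\dots\otimes\gamma(h_{q-1}'')h_q' .$$
The antipode identities show that this map is balanced over $H$ and commutes with faces, degeneracies and $t$. Every element of $Z_q$ has a representative with $h_q=1$. On such representatives the map is a composite of the bijections $x\otimes h\mapsto xh'\otimes\gamma(h'')$. Hence it is bijective.

### 2.4. Morita invariance

The difference between the two parts of the next lemma is the source of the obstruction in Theorem C.

**Lemma 1.** Let $\mathcal B\subset\mathcal A$ be a full $H$-subcategory. Suppose that each object $x$ of $\mathcal A$ admits a tensor
$$\omega_x=\sum_\alpha u_\alpha\otimes v_\alpha\in\bigoplus_{y\in\mathcal B}\mathcal A_{xy}\otimes\mathcal A_{yx}\quad\text{with}\quad\sum_\alpha u_\alpha v_\alpha=1_x .$$

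1. The map $D(\mathcal B)\to D(\mathcal A)$ is a quasi-isomorphism.
2. If every $\omega_x$ can be chosen $H$-invariant, then $C(\mathcal B)\to C(\mathcal A)$ is a quasi-isomorphism.

*Proof.* We work in the abelian category of $\mathcal A$-bimodules in $H$-modules. For a bimodule $Y$, let $\operatorname{Tr}Y$ be the coequalizer of
$$\bigoplus_{x,y}\langle Y_{xy}\otimes\mathcal A_{yx}\rangle\rightrightarrows\bigoplus_x\langle Y_{xx}\rangle .$$
One arrow is the right action. The other is $t$ followed by the left action. The functor $\operatorname{Tr}$ is right exact. On *induced* bimodules it is given by
$$\operatorname{Tr}(\mathcal A_{-,x}\otimes V\otimes\mathcal A_{y,-})\cong\langle\mathcal A_{yx}\otimes V\rangle.\tag{4}$$
The isomorphism moves the last factor to the front and composes. Its inverse inserts $1_y$ on the right. These maps are well defined and mutually inverse by (1). An induced bimodule is projective if $V$ is projective. For any $V$, it is projective relative to $H$-linearly split epimorphisms.

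Consider the bar complex
$$\operatorname{Bar}_q(\mathcal B)=\bigoplus_{y_0,\dots,y_q\in\mathcal B}\mathcal A_{-,y_0}\otimes\mathcal A_{y_0y_1}\otimes\dots\otimes\mathcal A_{y_q,-}.$$
Let $\operatorname{Bar}^\flat_q(\mathcal B)$ be obtained by inserting a copy of $H$ at each of the $q+1$ tensor signs. Its faces apply $\varepsilon$ to one copy and compose the two neighbours. Both complexes are augmented to $\mathcal A$. By (4),
$$\operatorname{Tr}\operatorname{Bar}(\mathcal B)=C(\mathcal B),\qquad\operatorname{Tr}\operatorname{Bar}^\flat(\mathcal B)=D(\mathcal B).$$
The augmented complexes have the respective $k$-linear contractions
$$z\mapsto\sum u_\alpha\otimes v_\alpha z,\qquad z\mapsto\sum u_\alpha\otimes1_H\otimes v_\alpha z .$$
The same holds for $\mathcal B=\mathcal A$, with $\omega_x=1_x\otimes1_x$.

Thus $\operatorname{Bar}^\flat(\mathcal B)\to\operatorname{Bar}^\flat(\mathcal A)$ is a map of projective resolutions of $\mathcal A$, hence a homotopy equivalence. Applying $\operatorname{Tr}$ proves the first part.

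If the $\omega_x$ are invariant, the first contraction is $H$-linear. Then $\operatorname{Bar}(\mathcal B)\to\operatorname{Bar}(\mathcal A)$ is a map of relatively projective, $H$-split resolutions. It is again a homotopy equivalence. ∎

### 2.5. A vanishing lemma

**Lemma 2.** Let $\mathcal A_0\subset\mathcal A$ be an $H$-subcategory with the same objects, and suppose that $\mathcal A_{xy}=(\mathcal A_0)_{xy}\oplus X_{xy}$ as $H$-modules. Fix $\ell\ge1$. Assume that a cyclically composable tensor product of components of $\mathcal A_0$ and $X$ is $H$-projective whenever it has $w\geq1$ factors from $X$ and fewer than $\ell w$ factors in all.

Put $Q=L(\mathcal A)/L(\mathcal A_0)$. Then $S^{\lfloor j/\ell\rfloor}$ annihilates $HC_j(Q)$. In particular, $HC_j(Q)=0$ for $j<\ell$.

*Proof.* Filter $C(\mathcal A)$ and $D(\mathcal A)$ by allowing at most $w$ factors from $X$. These are filtrations by cyclic submodules, finite in each degree. The map $\pi$ preserves the exact number of such factors. So $Q$ inherits a filtration with $F_0Q=0$ and quotients $L^{(w)}$, $w\ge1$. Here $L^{(w)}$ is the weight $w$ part of $L(\mathcal G)$, where
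$$\mathcal G=\mathcal A_0\ltimes(\mathcal A/\mathcal A_0)$$
is the square-zero extension with $\mathcal A/\mathcal A_0$ in weight one.

*Step 1: $HC_j(L^{(w)})=0$ for $j<\ell w$.* The map $\operatorname{Bar}^\flat(\mathcal G)\to\operatorname{Bar}(\mathcal G)$ is a quasi-isomorphism from a complex of projectives. Hence there is a weight-graded hyperhomology spectral sequence
$$E^1_{q,p}=(\mathbb L_p\operatorname{Tr})(\operatorname{Bar}_q(\mathcal G))\Longrightarrow HH_{p+q}(D(\mathcal G)),$$
whose edge map to $HH_*(C(\mathcal G))$ is $\pi$. Resolving $V$ projectively in (4) gives
$$E^1_{q,p}=\bigoplus\operatorname{Tor}_p^H(M,\mathcal G_{x_0x_1}\otimes\dots\otimes\mathcal G_{x_qx_0}).$$
In weight $w$, this vanishes when $p\ge1$ and $q+1<\ell w$. So the rows $p\ge1$ lie in total degree at least $\ell w$. Therefore $\pi$ is bijective on weight $w$ Hochschild homology below degree $\ell w$, and surjective in degree $\ell w$. It follows that $HH_j(L^{(w)})=0$ for $j<\ell w$. Connes' exact sequence gives the same vanishing for $HC_j$.

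*Step 2: $S=0$ on $HC_*(L^{(w)})$ for $w\ge1$.* Let $\nu_i$ multiply a tensor by the weight of its $i$-th factor. These operators preserve $L^{(w)}$, and their sum is $w$. In degree $q$, put $\lambda=(-1)^qt$ and $N=\sum_{i=0}^q\lambda^i$. If $\lambda y=y$, then $d_0\nu_1y=(-1)^qd_q\nu_0y$. Hence
$$\nu_0b'y=b'\nu_0y+d_0\nu_1y=b\nu_0y .$$
Since $Nb=b'N$, the operator $\nu_0N$ is a chain map from Connes' complex $L^{(w)}/(1-\lambda)$ to the Hochschild complex. Its composite with the projection back is multiplication by $w$. So $HH_*\to HC_*$ is onto, which means that $S=0$.

Now put $w=\lfloor j/\ell\rfloor$. By Step 1, $HC_j(Q/F_wQ)=0$, so every class in $HC_j(Q)$ comes from $F_wQ$. By Step 2, $S$ carries classes from $F_iQ$ to classes from $F_{i-1}Q$. Since $F_0Q=0$, the lemma follows. ∎

## 3. Proof of Theorem A

Let $\mathcal P=\mathcal P(A)$ be the $H$-category of equivariant modules that are finitely generated projective over $A$. Its morphisms are all $A$-linear maps, with action
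$$(h\cdot f)(p)=h_{(1)}f(\gamma(h_{(2)})p).$$
The invariant morphisms are the $H$-linear ones. Let $\mathcal V\subset\mathcal P$ be the full subcategory of equivariant summands of the modules $V\otimes A$ with $\dim V<\infty$. Then $K_m(A;H)=K_m(\mathcal P^H)$, and $K_m^H(A)=K_m(\mathcal V^H)$ for the split exact structure.

The full subcategory on the object $A$ is the $H$-module algebra $A$. Every object of $\mathcal P$ has a dual basis over $A$. For $V\otimes A$, the canonical element of $V\otimes V^*$ gives an invariant dual basis. Composing with invariant inclusions and projections gives one for every object of $\mathcal V$. Lemma 1 therefore gives quasi-isomorphisms
$$C(A)\to C(\mathcal V),\qquad D(A)\to D(\mathcal V)\to D(\mathcal P).\tag{5}$$

### 3.1. Two standard inputs

**McCarthy's character** [Mc, §§3–4]. Let $\mathcal E$ be a $k$-linear exact category and $\mathsf W_\bullet\mathcal E$ Waldhausen's $S$-construction. Let $\mathbf N(\mathcal E)$ be the total mixed complex of $[r]\mapsto(\mathsf W_r\mathcal E)^\natural$, shifted down by one. The identification $\mathsf W_1\mathcal E=\mathcal E$ gives a map $\mathcal E^\natural\to\mathbf N(\mathcal E)$, which is a quasi-isomorphism if $\mathcal E$ is split exact. There is a natural homomorphism
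$$\operatorname{ch}^-:K_m(\mathcal E)\to HC^-_m(\mathbf N(\mathcal E)).$$
It sends $[P]\in K_0$ to the image of $1\in HC_0^-(k)$ under the functor $k\to\mathcal E$ selecting $P$. For projective modules over an algebra it is the usual Goodwillie–Jones character.

**The cyclic Eilenberg–Zilber theorem** [HJ; L, §4.3]. For cyclic modules $Y,Y'$, the shuffle map extends to a natural chain-level equivalence compatible with $S$. It identifies the cyclic homology of $Y\times Y'$ with that of the tensor product of their mixed complexes. It also gives a natural $S$-linear product
$$HC^-_m(Y)\otimes HC_j(Y')\to HC_{m+j}(Y\times Y').$$
By naturality on chains, the product extends to simplicial objects $Y$.

### 3.2. The character on $K^H_m$

For $x\in K_m^H(A)$, regard $\operatorname{ch}^-(x)$ as an element of $HC_m^-((\mathcal V^H)^\natural)$. Using (3) and (5), define
$$\operatorname{ch}_n^{\rm fin}(x,\mu)=\operatorname{ch}^-(x)\times\mu[n]\in HC_{m+2n}(C(\mathcal V))\cong HC^H_{m+2n}(A;M).$$

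Take $M=H^{\rm ad}$ and put $E_V=\operatorname{End}_A(V\otimes A)$. The equivariant trace of [AK, NT] is the cyclic map $\Psi_V:C(E_V)\to C(A)$ given by
$$g\otimes(u_0\otimes a_0)\otimes\dots\otimes(u_q\otimes a_q)\mapsto\operatorname{tr}(u_0\cdots u_qg_{(1)})\,g_{(2)}\otimes a_0\otimes\dots\otimes a_q .$$
Let $\mathcal B$ be the full subcategory on $V\otimes A$ and $A$. Viewing its morphisms as matrix entries gives a precyclic map
$$C(\mathcal B)\to C(E_{V\oplus k})\xrightarrow{\Psi_{V\oplus k}}C(A).$$
This map restricts to the identity on $C(A)$ and to $\Psi_V$ on $C(E_V)$. So it induces the inverse of the Morita isomorphism of Lemma 1.

Consequently, for $x\in K_m(E_V^H)$, the class $\operatorname{ch}^{\rm fin}_n(x,g)$ is $\Psi_V$ applied to $g$ tensored with the ordinary Chern character of $x$. For $m=0,1$ this is the construction of [AK, NT], up to normalization. The images of the groups $K_m(E_V^H)$ generate $K_m^H(A)$, so property 1 holds.

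### 3.3. The character on $K_m(A;H)$

An object of $\mathsf W_r(\mathcal P^H)$ is an equivariant flag $P_1\subset\dots\subset P_r$ with chosen subquotients in $\mathcal P$. Allowing all $A$-linear maps of these diagrams gives a simplicial $H$-category $\mathsf W_\bullet\mathcal P$ with $(\mathsf W_r\mathcal P)^H=\mathsf W_r(\mathcal P^H)$. Let $\mathbf D$ be the total mixed complex of $D(\mathsf W_\bullet\mathcal P)$, shifted down by one.

**Lemma 3.** The map $D(A)\to D(\mathsf W_1\mathcal P)\to\mathbf D$ is a quasi-isomorphism.

*Proof.* For $1\le i\le r$, let $Y_i$ be the flag that is zero before position $i$ and equal to $A$ from position $i$ on. Together with $0$, these flags form the image of the simplicial circle $\Delta^1/\partial\Delta^1$ under the map selecting $A\in\mathsf W_1\mathcal P$. So they span a full simplicial $H$-subcategory $\mathcal Y_\bullet$.

Every flag splits over $A$ once the $H$-action is forgotten. It is therefore a summand, not necessarily equivariantly, of a finite sum of the $Y_i$. By Lemma 1(1), $D(\mathcal Y_r)\to D(\mathsf W_r\mathcal P)$ is a quasi-isomorphism for each $r$.

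There are no nonzero maps $Y_i\to Y_{i'}$ for $i'>i$. So $\mathcal Y_r$ is directed, and $D(\mathcal Y_r)=D(A)^{\oplus r}$. As a simplicial object, this is $D(A)$ tensored with the reduced chains of the circle. Its normalization is $D(A)$ in simplicial degree one. ∎

Applying (3) in each simplicial degree, define
$$\widetilde{\operatorname{ch}}(x,\xi)=\operatorname{ch}^-(x)\times\xi\in HC_{m+j}(\mathbf D)\cong HC_{m+j}(D(A)),\qquad\operatorname{ch}=\pi\circ\widetilde{\operatorname{ch}} .$$
Extension of scalars is an exact $H$-functor preserving $\mathcal V$, so both characters are natural. They are compatible with $S$ because the product is.

If $x\in K_m^H(A)$, then by (5) we can compute $\widetilde{\operatorname{ch}}(x,\xi)$ in $D(\mathcal V)$. There,
$$\pi(\operatorname{ch}^-(x)\times\xi)=\operatorname{ch}^-(x)\times\pi\xi.$$
Now $\pi\xi=(S^n\xi)[n]$ for $j=2n$, and $\pi\xi=0$ for odd $j$. This proves property 2 and completes the proof of Theorem A. ∎

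We record the degree-zero case. An object $P$ defines an $H$-functor out of $k$; write $P_*$ for the induced maps. Under (5),
$$\widetilde{\operatorname{ch}}([P],\xi)=P_*\xi\quad(P\in\mathcal P),\qquad\operatorname{ch}_n^{\rm fin}([P],\mu)=P_*\mu[n]\quad(P\in\mathcal V).\tag{6}$$

## 4. Proof of Theorem B

We first show that every characteristic class lifts canonically from $C$ to $D$. Morita invariance of $D$ then determines the lift.

### 4.1. A cover of $(A,P)$

Let $\tilde A=k\oplus A^\flat$ be the unitalization of $A^\flat=A\otimes H$. It has an augmentation $\alpha:\tilde A\to k$ and a unital equivariant homomorphism
$$\rho:\tilde A\to A,\qquad\rho(a\otimes h)=\varepsilon(h)a .$$

**Lemma 4.** The inclusion $A^\flat\subset\tilde A$ induces an isomorphism
$$HC_*(D(A))\cong\ker\bigl(\alpha_*:HC_*(C(\tilde A))\to HC_*(C(k))\bigr).$$
Under this isomorphism, $\rho_*$ becomes $\pi$.

*Proof.* This is the usual unitalization argument [L, §2.2]. Let $s$ insert $1$ as first factor. Group the columns of the cyclic bicomplex of $C(\tilde A)$ in pairs. The map $(y,z)\mapsto y+sz$ is then the standard quasi-isomorphism to the normalized $(b,B)$-complex.

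In the normalized complex, the kernel of $\alpha$ in degree $q\ge1$ is
$$\langle\tilde A\otimes(A^\flat)^{\otimes q}\rangle=C_q(A^\flat)\oplus sC_{q-1}(A^\flat).$$
In degree zero it is $C_0(A^\flat)$. So the cyclic bicomplex of $C(A^\flat)=D(A)$ maps isomorphically onto this kernel. Since $\alpha$ is split, the first claim follows. The second is immediate from the formula for $\rho$. ∎

For $P\in\mathcal P(A)$, put $P^\flat=P\otimes H$, with the diagonal $H$-action and
$$(p\otimes h)(a\otimes h')=\varepsilon(h)\,pa\otimes h'.$$
This is an equivariant $\tilde A$-module. For $P=A$ it is the right ideal generated by the idempotent $1_A\otimes1_H$. The construction is additive in the underlying $A$-module, so $P^\flat$ is always finitely generated projective. We obtain an exact functor $\mathcal P(A)^H\to\mathcal P(\tilde A)^H$.

Let $\phi:A\to A'$ be an equivariant homomorphism, *not necessarily unital*. Put $\phi_*P=P\otimes_A\phi(1)A'$. The induced map $\tilde\phi:\tilde A\to\tilde A'$ is unital. There are natural equivariant isomorphisms
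$$\rho_*P^\flat\cong P,\qquad\alpha_*P^\flat=0,\qquad\tilde\phi_*P^\flat\cong(\phi_*P)^\flat.\tag{7}$$
The first is induced by $p\otimes h\mapsto\varepsilon(h)p$, and the third by $p\otimes h\mapsto(p\otimes\phi(1))\otimes h$. All three statements are natural for arbitrary $A$-linear maps of $P$. So it suffices to check them for $P=A$, where they follow by taking the image of the idempotent $1_A\otimes1_H$.

### 4.2. Existence of $\xi$

Let $c$ be a characteristic class. By (7), $\alpha_*c(\tilde A,P^\flat)=c(k,0)=0$. Lemma 4 therefore identifies $c(\tilde A,P^\flat)$ with a class
$$\tilde c(A,P)\in HC_j(D(A)).$$
By (7), $\pi\tilde c=c$, and $\tilde c$ is natural for all equivariant homomorphisms, unital or not. Put $\xi=\tilde c(k,k)\in HC_j(Z)$.

Given $(A,P)$, let $E=\operatorname{End}_A(P\oplus A)$, and let $e\in E$ be the invariant projection onto $P$. Let $\iota:A\to E$ be the corner inclusion, and let $\kappa:k\to E$ send $1$ to $e$. Then $\iota_*P\cong eE\cong\kappa_*k$ equivariantly. Hence
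$$\iota_*\tilde c(A,P)=\kappa_*\xi\quad\text{in }HC_j(D(E)).\tag{8}$$

Let $\mathcal B$ be the $H$-category with the two objects $P$ and $A$. Decompose $E$ into its four matrix blocks. The cyclically composable tensors in $D(E)$ span $D(\mathcal B)$, and the other block tensors span a complementary precyclic submodule. So $HC_j(D(\mathcal B))\to HC_j(D(E))$ is injective.

Equation (8) thus says that $\tilde c(A,P)$ maps to $P_*\xi$ in $HC_j(D(\mathcal B))$. By (6), $\tilde c(A,P)=\widetilde{\operatorname{ch}}([P],\xi)$. Applying $\pi$ gives $c(A,P)=\operatorname{ch}([P],\xi)$.

### 4.3. Uniqueness of $\xi$

Suppose that $\operatorname{ch}([k^\flat],\xi)=0$ over the algebra $\tilde k=k\oplus H$. Put $y=\widetilde{\operatorname{ch}}([k^\flat],\xi)$. Since $\pi y=0$, the class $y$ comes from $HC_j(L(\tilde k))$.

The complement of $k$ in $\tilde k$ is free, so Lemma 2 applies for every $\ell$. It shows that $HC_*(L(k))\to HC_*(L(\tilde k))$ is an isomorphism. Hence $y$ comes from $HC_j(D(k))$ via the unit map.

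On the other hand, $\alpha_*y=0$ by (7), and $\alpha$ is a left inverse of the unit map. So $y=0$. Finally, $\xi=\widetilde{\operatorname{ch}}([k],\xi)=\rho_*y=0$. ∎

## 5. Proof of Theorem C

### 5.1. (a) implies (b) and (c)

If $\mu=S^n\xi$, then $\operatorname{ch}(-,\xi)$ gives the factorization in (b), for every $m$. A bounded exact sequence in $\mathcal P^H$ breaks into short exact sequences in $\mathcal P^H$. Its Euler characteristic therefore vanishes in $K_0(A;H)$. This proves (c), for exact sequences of any length.

### 5.2. (b) implies (a)

Let $c$ be the natural homomorphism in (b). For $x\in K_m(A;H)$, (7) gives $\alpha_*x^\flat=0$ and $\rho_*x^\flat=x$. By Lemma 4,
$$c(x)\in\pi\bigl(HC_{m+2n}(D(A))\bigr).\tag{9}$$

Take $A=k[z_1^{\pm1},\dots,z_m^{\pm1}]$ with trivial action. Let $x$ be the symbol $\{z_1,\dots,z_m\}$, or $[k]$ if $m=0$. Then $D(A)=A^\natural\times Z$ and $C(A)=A^\natural\times C(k)$.

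Let $\varphi(a_0,\dots,a_m)$ be the constant term of
$$\frac{a_0\,da_1\wedge\dots\wedge da_m}{d\log z_1\wedge\dots\wedge d\log z_m}.$$
This functional vanishes on the images of $b$ and $B$. So it is a map from the mixed complex of $A$ to $k$ placed in degree $m$. The Dennis trace of $x$ corresponds to a nonzero multiple of $d\log z_1\wedge\dots\wedge d\log z_m$. Hence $\varphi$ takes a nonzero value $\beta$ on it.

By Eilenberg–Zilber, $\varphi$ induces maps $HC_{m+2n}(A^\natural\times Y)\to HC_{2n}(Y)$, natural in the cyclic module $Y$. For $Y=C(k)$, the class $c(x)=\operatorname{ch}^-(x)\times\mu[n]$ maps to $\beta\mu[n]$. By (9) and naturality, $\mu[n]$ lies in $\pi(HC_{2n}(Z))$. This is (a).

### 5.3. A test complex

Fix $r\ge2$. We build an exact complex of length $r$ by freely adjoining a contraction that is not invariant.

Let $T=\bigoplus_{i\ge0}T_i$, with $T_i=H^{\otimes i}$, be the tensor algebra of the regular module. Put $T_i=0$ for $i<0$. Let $\delta$ be the odd derivation of $T$ extending $\varepsilon:T_1\to T_0$. It is $H$-linear and $\delta^2=0$.

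Let $R=T\oplus Td$ be the smash product of $T$ with the exterior algebra on an invariant element $d$ of degree $-1$ acting by $\delta$. Thus
$$d^2=0,\qquad dy=\delta(y)+(-1)^iyd\quad(y\in T_i).$$
This is a graded $H$-module algebra, with components
$$R_i=T_i\oplus T_{i+1}d=T_i\oplus dT_{i+1}.\tag{10}$$

Form the $H$-category with object set $\mathbb Z$ in which the morphisms $i\to j$ are $R_{j-i}$. Divide by the ideal generated by the identities of the objects outside $\{0,\dots,r\}$. Let $\mathcal A$ be the resulting $H$-category on $\{0,\dots,r\}$.

A nonzero morphism lowers the index by at most one. So for $0\le i,j\le r$, the ideal contributes to the morphisms $i\to j$ in only two ways:

* for $i=0$, through the object $-1$, giving $R_{j+1}d=T_{j+1}d$;
* for $j=r$, through the object $r+1$, giving $dR_{r+1-i}=dT_{r+1-i}$.

By (10), $\mathcal A_{ji}=R_{j-i}$ if neither case applies, and $\mathcal A_{ji}\cong T_{j-i}$ if exactly one applies.

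Let $\mathcal A_0\subset\mathcal A$ be spanned by the identities and the morphisms $d:i\to i-1$. It is directed, and its endomorphism algebras are $k$. The computation above gives an $H$-linear decomposition $\mathcal A=\mathcal A_0\oplus X$ in which **every component of $X$ is free, except possibly $X_{r0}=\mathcal A_{r0}$**.

Consider a cyclically composable product with $w\ge1$ factors from $X$. If it is not projective, all $w$ of these factors are $X_{r0}$. Each raises the index by $r$, so closing the cycle requires at least $rw$ further factors. Thus Lemma 2 applies with $\ell=r+1$.

Let $A=\bigoplus_{i,j}\mathcal A_{ji}$ be the associated unital $H$-module algebra. Let $e_0,\dots,e_r$ be its invariant idempotents, and put $P_i=e_iA\in\mathcal V(A)$. Left multiplication by $d$ gives an equivariant complex
$$0\to P_r\to\dots\to P_0\to0.\tag{11}$$
It is exact, because $y=1_H\in T_1$ satisfies $dy+yd=1$.

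The full $H$-subcategory of $\mathcal V(A)$ on the $P_i$ is $\mathcal A$. Since $A=\bigoplus P_i$ equivariantly, Lemma 1(2) shows that $C(\mathcal A)\to C(\mathcal V(A))$ is a quasi-isomorphism.

### 5.4. Additivity implies (a)

Suppose that, for some $p\ge1$, the complex (11) satisfies
$$\sum_i(-1)^i\operatorname{ch}_p^{\rm fin}([P_i],\mu)=0.$$
By (6), the class
$$\chi=\bigl((-1)^i\mu[p]\bigr)_i\in\bigoplus_{i=0}^rHC_{2p}(C(k))=HC_{2p}(C(\mathcal A_0))$$
maps to zero in $HC_{2p}(C(\mathcal A))$. So $\partial\chi\in HC_{2p-1}(L(\mathcal A_0))$ maps to zero in $HC_{2p-1}(L(\mathcal A))$. It is therefore the boundary of a class in $HC_{2p}(Q)$, where $Q=L(\mathcal A)/L(\mathcal A_0)$.

Put $w=\lfloor2p/(r+1)\rfloor$. Since $S$ commutes with connecting maps, Lemma 2 gives $\partial S^w\chi=0$. Now $L(\mathcal A_0)=\bigoplus_iL(k)$. Projecting to the summand $i=0$ gives
$$\partial(\mu[p-w])=0 .$$

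If (c) holds, take $r=2n$ and $p=n$. Then $w=0$.

If $\operatorname{ch}^{\rm fin}_{3n-2}(-,\mu)$ is additive on short exact sequences, take $r=2$ and $p=3n-2$. Then $w=2n-2$.

In both cases $p-w=n$, so (2) gives (a). This completes the proof of Theorem C. ∎

The test algebra depends only on $H$ and $r$. It is finite-dimensional whenever $H$ is.

## 6. Examples

In Examples 1–3 we take $M=H^{\rm ad}$. "The pairing extends" means that the $R(H)$-valued pairing of [AK] extends naturally to $K_0(A;H)$.

**1. Group algebras.** For $g\in G$ of infinite order, with centralizer $Z_g$, let $e_g\in H^2(Z_g/\langle g\rangle;k)$ be the class of the central extension $Z_g$. By Burghelea [Bu], $HC_*(kG)$ splits over conjugacy classes. The summand of such a $g$ is $H_*(Z_g/\langle g\rangle;k)$, with $S$ given by cap product with $e_g$. Classes of elements of finite order lift to every even degree.

So the pairing extends in degree $2n$ exactly when $e_g^n\ne0$ for every $g$ of infinite order. It extends in all degrees for every torsion group. It fails in degree two for $G=\mathbb Z$.

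**2. Finite-dimensional Hopf algebras.** Let $J$ be the Jacobson radical of $H$. *The pairing extends in all degrees if and only if $J\subset[H,H]$.*

Indeed, the groups $HC_j(H)$ are finite-dimensional, so $\bigcap_nS^nHC_{2n}(H)$ is the image of $HP_0(H)$. Goodwillie's nilinvariance theorem [Go] gives
$$HP_0(H)\cong HP_0(H/J)=H/(J+[H,H]).$$
Hence this image is a complement in $H/[H,H]$ to the image of $J$.

The Taft algebras satisfy the condition, although they are not semisimple. Their radical is spanned by eigenvectors of an inner automorphism with eigenvalues different from $1$.

If $H$ is a symmetric algebra, then $[H,H]$ lies in the kernel of the symmetrizing form and contains no nonzero ideal. So the condition fails for every nonsemisimple symmetric $H$, for example the small quantum group $u_q(sl_2)$. In that case the pairing is nonadditive on a short exact sequence over a finite-dimensional algebra.

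**3. The quantum group $U_q(su_2)$.** We use the presentation of [AK]:
$$KEK^{-1}=qE,\qquad KFK^{-1}=q^{-1}F,\qquad[F,E]=\frac{K^2-K^{-2}}{q-q^{-1}} .$$
Let $\mathbb T$ be the quantum torus generated by $K^{\pm1},F^{\pm1}$ with $KF=q^{-1}FK$, and let $z$ be a central variable. There is a homomorphism $U_q(su_2)\to\mathbb T[z]$ fixing $K$ and $F$, with
$$E\mapsto F^{-1}\left(z+\frac{qK^2+q^{-1}K^{-2}}{(q-q^{-1})^2}\right).$$
The constant coefficient $\tau$ is a trace on $\mathbb T[z]$. So $\psi(a,b)=\tau(a\,\partial b/\partial z)$ pulls back to a Hochschild cocycle on $U_q(su_2)$. It satisfies $\psi(B(FE))=1$. Therefore $B[FE]\neq0$, and $[FE]$ is not in the image of $S$.

By Theorem C, the degree-two pairing for $U_q(su_2)$ has no natural $R(H)$-valued extension. For some module algebra it is not additive on short exact sequences. The pairing of Corollary D exists nonetheless.

**4. Classes invisible to invariant idempotents.** Let $\xi\in HC_j(H;M)$ be nonzero, with either $j$ odd, or $j=2n$ and $S^n\xi=0$. By Theorem A, $\operatorname{ch}(-,\xi)$ vanishes on the image of $K_0^H$. By §4.3, it is nonzero on $[k^\flat]$. So the new character detects classes outside the image of $K_0^H$.

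**5. The invariance hypothesis in Lemma 1(2) is necessary.** Let $H=k[\sigma^{\pm1}]$, and let $M=k$ have trivial action and coaction $1\mapsto\sigma\otimes1$. This gives twisted cyclic homology. Let $A=k[z^{\pm1}]$ have trivial action, so that $C(A)=A^\natural$. Let $P$ be the free module of rank one on which $\sigma$ acts by $z$.

In $HC_0(C(\mathcal P))$, the twisted trace relation gives $[1_P]=[z]$. The class $[1_P]$ lies in the image of $S$. But $[z]\in HC_0(A)$ does not, because $dz\ne0$. Hence $C(A)\to C(\mathcal P)$ is not a quasi-isomorphism, and Morita invariance alone cannot extend the original pairing.
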